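# MASA's for Connected Families of Pure States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a separable $C^*$-algebra. L. G. Brown considered orthogonal families $\{\varphi_x:x\in X\}$ of pure states for which closed subsets of $X$ give closed faces. For $X$ totally disconnected he found a MASA which contains an approximate identity and from which every $\varphi_x$ extends uniquely. We obtain this conclusion for every finite dimensional $X$, and more generally every $X$ with property C, requiring total disconnectedness only of the set of $x$ for which $\pi_{\varphi_x}(A)$ contains the compact operators. That requirement is sharp, and it is vacuous when $A$ is simple and non-elementary. If $A$ is simple and unital with strict comparison, no hypothesis on $X$ is needed. We also answer Brown's question whether closed atomic projections are strongly atomic.

## 0. Introduction.

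Our starting point is the paper [10] of L. G. Brown. Throughout, $A$ is a separable $C^*$-algebra, $z$ is the central projection in $A^{**}$ supporting the atomic representation, and $X$ is a second countable, locally compact Hausdorff space.

A *system* over $X$ assigns to each closed set $S\subset X$ a closed projection $p_S\in A^{**}$, compact if $S$ is compact, so that the projections $p_x=p_{\{x\}}$ are non-zero and mutually orthogonal and
$$zp_S=\sum_{x\in S}zp_x .$$
The system is *atomic* if $p_x\le z$ for all $x$. It is *pure* if each $p_x$ is minimal, and then $\varphi_x$ denotes the pure state supported by $p_x$. A MASA $B$ *diagonalizes* the system if $B$ contains an approximate identity of $A$ and every $p_S$ lies in $B^{**}$. For a pure system this implies that each $\varphi_x|_B$ is pure and has $\varphi_x$ as its only state extension [10, 1.3].

**Theorem 0.1** ([10, 2.3, 2.4]). *If $X$ is totally disconnected, every system over $X$ is diagonalized by a MASA.*

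Earlier results concern one pure state (Aarnes and Kadison [1]), finitely many (Akemann [5]), and sequences approaching infinity (Akemann, Anderson, and Pedersen [7]). See [16] for a survey. We know of no previous extension of 0.1 to spaces with non-trivial connected subsets.

Call $x$ a *GCR point* if there is an irreducible representation $\pi$ such that $\pi(p_x)\ne0$ and $\pi(A)$ contains the compact operators. We prove three things about pure systems.

1. If $X$ has property C and the set of GCR points is totally disconnected, the system is diagonalized by a MASA (Corollary 5.2). Property C is recalled in Section 4. All finite dimensional spaces have it.
2. If $A$ is simple and unital and has strict comparison, the same holds for every $X$ (Theorem 5.3).
3. If $X$ is compact and $N$ is any closed subset which is not totally disconnected, there is a pure system over $X$, with $N$ as its set of GCR points, for which even the unique extension conclusion fails (Theorem 5.5).

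The first two results have versions for atomic systems. We do not know whether property C can be omitted from the first.

Brown's MASA comes from a tree of hereditary subalgebras modeled on the clopen partitions of $X$. We also use nested hereditary subalgebras, but we must work with covers whose members overlap. In Section 2 we make the overlapping pieces orthogonal by rotating them into nearby copies of $p_Y$, where $Y$ is the overlap. This reduces the problem to the existence of such copies. Section 3 contains two facts about closed faces, one of which answers [10, Question 5.7]. Section 4 uses them to produce the copies, and the main theorems follow in Section 5.

## 1. Preliminaries.

In Sections 1–4, $A$ is unital and $X$ is a compact metric space of diameter at most 1. States and representations are extended normally to $A^{**}$, and $E_I(h)$ denotes a spectral projection. We use the following standard facts.

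Infima of closed projections, finite orthogonal sums of closed projections, and finite rank projections are closed [3]. If $r$ is closed, $q$ is open, and $r\le q$, then $q-r$ is open and $r\le a\le q$ for some $a\in A$ [4].

By separability, for each closed $r$ there is a positive contraction $t\in A$ with $t^n\downarrow r$. Thus closed projections belong to the enveloping Borel $*$-algebra $\mathcal B$. This is a $C^*$-algebra on which $y\mapsto zy$ is isometric [19, 4.3.15 and §4.5].

Say that $(c_n)$ *approximates* a closed projection $r$ if $c_n\downarrow r$ and the $c_n$ are either closed projections or the powers of one positive contraction in $A$.

**Lemma 1.1.** *If $(c_n)$ and $(d_n)$ approximate $r$ and $s$, then $\|c_nad_n\|\to\|ras\|$ for all $a\in A$.*

*Proof.* The number $\|c_nas\|^2$ is the supremum of $\varphi(a^*c_n^2a)$ over the compact set of quasi-states supported by $s$. These functions of $\varphi$ are upper semicontinuous and decreasing in $n$, so $\|c_nas\|\downarrow\|ras\|$ by Dini's argument. Likewise $\|c_nad_m\|\downarrow\|rad_m\|$ for each $m$; if $d_m\in A$, absorb it into $a$ and take $s=1$. Taking adjoints gives $\|rad_m\|\downarrow\|ras\|$. Finally, $\|c_nad_m\|$ decreases in both indices. ∎

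**Lemma 1.2.** *Let $r_1,\dots,r_m$ be orthogonal closed projections under an open projection $q$, let $a\in A$, and let $\epsilon>0$. There are orthogonal positive contractions $g_i\in A$ and open projections $q_i$ with $r_i\le q_i\le g_i\le q$ and $\|ag_i\|<\|ar_i\|+\epsilon$.*

*Proof.* Put $r'=r_2+\dots+r_m$, and choose $b,b'\in A$ with $r_1\le b\le q-r'$ and $r'\le b'\le q-r_1$. The range projections of $(b-b')_\pm$ are open and orthogonal, lie under $q$, and dominate $r_1$ and $r'$ respectively. By induction there are orthogonal open projections $o_i$ with $r_i\le o_i\le q$.

Fix $i$. Choose $b\in A$ with $r_i\le b\le o_i$, choose $t$ with $t^n\downarrow r_i$, and put $c=btb$. Then $E_{\{1\}}(c)=r_i$. By 1.1 there is $\delta\in(0,\frac12)$ with $\|aE_{[1-2\delta,1]}(c)\|<\|ar_i\|+\epsilon$. Take $q_i=E_{(1-\delta,1]}(c)$ and $g_i=k(c)$, where $k$ is continuous, $0\le k\le1$, $k=0$ on $[0,1-2\delta]$, and $k=1$ on $[1-\delta,1]$. ∎

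**Lemma 1.3.** *If $r,s$ are closed projections and $\delta=\|sr\|\le1/24$, there is a unitary $u\in A$ with $sur=0$ and $\|u-1\|\le8\delta$.*

*Proof.* Assume $\delta>0$. By 1.1 there are positive contractions $a\ge r$ and $b\ge s$ in $A$ with $\|ba\|\le2\delta$. Let $k=ab-ba$ and $u_1=\exp k$. Then $u_1$ is unitary, $\|u_1-1\|\le4\delta$, and $\|u_1-1-k\|\le8\delta^2$. Since $sbar=sr$,
$$s(1+k)r=sabr=(sba)(bar),$$
which has norm at most $4\delta^2$. Hence $\|su_1r\|\le12\delta^2\le\delta/2$. Repeat with $u_1ru_1^*$ in place of $r$, and so on, and let $u=\lim u_n\cdots u_1$. ∎

**Lemma 1.4.** (i) *If $r$ is closed, $w\in Ar$, and $w^*w=r$, then $ww^*$ is closed.*

(ii) *Let $r_n,s_n$ be closed and $v_n\in Ar_n$. Suppose $\|v_n^*v_n-r_n\|\to0$ and $\|s_nv_n\|\to0$. Then for large $n$ there are $w_n\in Ar_n$ with $w_n^*w_n=r_n$, $s_nw_n=0$, and $\|w_n-v_n\|\to0$.*

*Proof.* (i) Write $w=ar$ and let $t^n\downarrow r$. The states supported by $ww^*$ are those with $\varphi(at^na^*)\ge1$ for all $n$, and these form a closed set.

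(ii) We suppress $n$ and write $v=ar$. Replace $a$ by $at^i$, where $t^i\downarrow r$ and $i$ is large, and then multiply by a scalar tending to 1. By 1.1 we may thus assume $\|a\|\le1$. With $c=a^*a$,
$$\|(1-c)r\|^2\le\|r(1-c)r\|\to0,$$
and so $\|E_{[0,1/2]}(c)r\|\to0$. By 1.3 there are unitaries $u\to1$ with $uru^*\le E_{(1/2,1]}(c)$.

Let $k(\lambda)=\max(\lambda,\frac12)^{-1/2}$ and $w'=ak(c)ur$. Then $w'^*w'=r$. Also $\|w'-v\|\to0$, because $|k(\lambda)-1|\le1-\lambda$ on $[0,1]$. By (i) and 1.3 there are unitaries $u'\to1$ with $su'w'=0$. Take $w=u'w'$. ∎

Now fix a system over $X$ and write $p=p_X$. Let $e$ be a strictly positive contraction in the hereditary subalgebra supported by $1-p$, so that $E_{\{0\}}(e)=p$.

The characteristic functions of closed sets generate a $C^*$-algebra of functions on $X$ which contains $C(X)$. For $f$ in this algebra there is a unique $\theta(f)\in\mathcal B$ with $z\theta(f)=\sum f(x)zp_x$, because multiplication by $z$ is isometric on $\mathcal B$. The map $\theta$ is an injective $*$-homomorphism, and $\theta(\chi_S)=p_S$.

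Comparison of atomic parts shows that $S_n\downarrow S$ implies $p_{S_n}\downarrow p_S$. It also shows that, for real $f\in C(X)$ and closed $I\subset\mathbb R$, the spectral projection of $\theta(f)$ for $I$ in $pA^{**}p$ is the closed projection $p_{f^{-1}(I)}$. That is, $\theta(f)$ is $q$-continuous on $p$. By [9, 3.43], $\theta(f)=bp=pb$ for some self-adjoint $b\in A$. Therefore
$$D=\{b\in A: bp=pb\in\theta(C(X))\}$$
is a $C^*$-algebra, and $bp=\theta(\hat b)$ defines a $*$-homomorphism $b\mapsto\hat b$ of $D$ onto $C(X)$.

In particular, $Ap_S\,\theta(f)\subset Ap_S$ for $f\in C(X)$. Also, for each closed $S$ there is a positive contraction $t\in D$ with $t^n\downarrow p_S$. Indeed, take $t=(1-e)b(1-e)$, where $b\in D$, $0\le b\le1$, and $\{\hat b=1\}=S$.

## 2. Existence of MASA's.

Let $F\subset D$ and $G\subset A$ be finite, and let $\epsilon>0$. An element $a\in A$ is *$(F,G,\epsilon)$-good* on a closed set $S$ if
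$$\|p_S(a^*ba-b)p_S\|<\epsilon\quad(b\in F),\qquad \|pgap_S\|<\epsilon\quad(g\in G).$$
Then $a$ is good on every closed subset of $S$ and, by 1.1, on some closed neighborhood of $S$. We call $S$ *displaceable* if such an $a$ exists for all $F,G,\epsilon$. The empty set is displaceable.

A *frame* is a finite family $(S_j,f_j,w_j)$ with the following properties. The $S_j$ are non-empty closed sets, the $f_j\in C(X)_+$ vanish off $S_j$, and
$$\sum_jf_j^2=1,\qquad w_j\in Ap_{S_j},\qquad w_j^*w_k=\delta_{jk}p_{S_j},\qquad\sum_jw_j\theta(f_j)=p .$$
Thus the closed projections $w_jw_j^*$ are orthogonal even when the $S_j$ overlap, and their sum dominates $p$.

**Lemma 2.1.** *Let $(S_j,f_j,w_j)$ be a frame, let $q_j\ge w_jw_j^*$ be open, and let $Y$ be displaceable. Given $m\in\mathbb N$ and $\epsilon>0$, there are a closed neighborhood $Y'$ of $Y$ and elements $v_{jk}\in Ap_{S_j\cap Y'}$, $1\le k\le m$, such that*
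$$v_{jk}^*v_{jl}=\delta_{kl}\,p_{S_j\cap Y'},\qquad(q_j-w_jw_j^*)v_{jk}=v_{jk},\qquad\Big\|e\sum_jv_{jk}\theta(f_j)\Big\|<\epsilon .$$

*Proof.* Write $w_j=c_jp_{S_j}$ with $c_j\in A$. Multiplying $c_j$ on the left by an element of $A$ between $w_jw_j^*$ and $q_j$, we may assume $q_jc_j=c_j$. Let $F_n$ be increasing finite subsets of $D$ which contain 1 and have dense union.

For each $n$ choose $a_1,\dots,a_m$ successively so that $a_k$ is $(F_n,G,1/n)$-good on $Y$, where $G$ consists of the elements $c_j^*c_j$ and $a_l^*c_j^*c_j$, $l<k$. Choose a closed neighborhood $Y'$ of $Y$ on which all the $a_k$ remain good, and put $v_k=a_kp_{Y'}$. We suppress the dependence on $n$. As $n\to\infty$ we have, in norm,
$$v_k^*bv_k-\theta(\hat b)p_{Y'}\to0\ \ (b\in D),\qquad pc_j^*c_jv_k\to0,\qquad v_l^*c_j^*c_jv_k\to0\ \ (l\ne k).\tag1$$
Expanding $y^*y$ for $y=bv_k-v_k\theta(\hat b)$ gives
$$bv_k-v_k\theta(\hat b)\to0\qquad(b\in D).\tag2$$

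We claim that, for $c\in A$ and $S$ closed,
$$p_Scp_S=0\quad\text{implies}\quad p_Sv_k^*cv_kp_S\to0.\tag3$$
Choose $t\in D$ with $t^i\downarrow p_S$. By (2), $t^iv_kp_S-v_kp_S\to0$ for each $i$. Hence $\limsup_n\|p_Sv_k^*cv_kp_S\|\le\|t^ict^i\|$, and the right side tends to 0 by 1.1.

Put $\tilde v_{jk}=c_jv_kp_{S_j}\in Ap_{S_j\cap Y'}$. By (3) with $c=c_j^*c_j-1$, we have $\tilde v_{jk}^*\tilde v_{jk}-p_{S_j\cap Y'}\to0$. By (1), $w_j^*\tilde v_{jk}\to0$ and $\tilde v_{jl}^*\tilde v_{jk}\to0$ for $l\ne k$. Also $q_j\tilde v_{jk}=\tilde v_{jk}$. Apply 1.4(ii) successively for $k=1,\dots,m$, using the closed projection
$$s=1-q_j+w_jw_j^*+\sum_{l<k}v_{jl}v_{jl}^* .$$
For large $n$ this gives $v_{jk}$ with the first two required properties and with $v_{jk}-\tilde v_{jk}\to0$.

Finally choose $b_j\in D$ with $\hat b_j=f_j$, and let $d=e\sum c_jb_j$. Then $dp=ep=0$, so $dv_k\to0$ by (3) with $S=X$ and $c=d^*d$. By (2), $e\sum_j\tilde v_{jk}\theta(f_j)-dv_k\to0$. Thus the third property holds for large $n$. ∎

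The next two results use the following hypothesis.

(D) *There is a set $N\subset X$ with $\dim N\le0$ such that every closed subset of $X$ disjoint from $N$ is displaceable.*

**Lemma 2.2.** *Assume* (D). *Let $(S_j,f_j,w_j)$ be a frame, let $q_j\ge w_jw_j^*$ be mutually orthogonal open projections, and let $\eta>0$. There are a frame $(T_i,h_i,w_i')$ and mutually orthogonal closed projections $r_{ji}\le q_j$ such that*
$$\operatorname{diam}T_i\le\eta,\qquad\sum_i\|ew_i'\|<\eta,\qquad w_i'w_i'^*\le\sum_jr_{ji},$$
*and $r_{ji}=0$ whenever $S_j\cap T_i=\emptyset$.*

*Proof.* Since $\dim N\le0$, every point of $X$ has arbitrarily small open neighborhoods whose boundaries miss $N$ [17, Chapters II, III]. Cover $X$ by finitely many such sets $U_i$ of diameter less than $\eta/2$. The union $Y$ of their boundaries is displaceable.

Let $K_1,\dots,K_m$ be the non-empty sets among the $\overline U_i\setminus\bigcup_{k<i}U_k$. They form a closed cover whose pairwise intersections lie in $Y$. Apply 2.1 with $\epsilon=\eta/m^2$. Then choose closed neighborhoods $T_i$ of $K_i$, of diameter at most $\eta$, whose pairwise intersections lie in $Y'$. Choose $h_i\in C(X)_+$, vanishing off $T_i$, with $\sum h_i^2=1$.

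The matrix $Q_{ki}=\delta_{ki}-h_kh_i$ is at each point a projection which annihilates the vector $(h_i)$. Its $i$th column vanishes on $T_i\setminus Y'$, since there $h_i=1$ and the other $h_k$ vanish. Define
$$w_{ji}=\Big(w_j\theta(h_i)+\sum_kv_{jk}\theta(Q_{ki})\Big)p_{T_i}.$$
Since $p_{Y'}\theta(Q_{ki})p_{T_i}=\theta(Q_{ki})p_{T_i}$, we have $w_{ji}\in Ap_{S_j\cap T_i}$ and
$$w_{ji}^*w_{jl}=\theta(h_ih_l+Q_{il})\,p_{S_j\cap T_i\cap T_l}=\delta_{il}\,p_{S_j\cap T_i},\qquad\sum_iw_{ji}\theta(h_i)=w_j .$$
Also $q_jw_{ji}=w_{ji}$. Put
$$r_{ji}=w_{ji}w_{ji}^*,\qquad w_i'=\sum_jw_{ji}\theta(f_j).$$
The $r_{ji}$ are mutually orthogonal, and they are closed by 1.4(i). Because $f_j$ vanishes off $S_j$, we have $w_i'\in Ap_{T_i}$ and $w_i'^*w_l'=\delta_{il}p_{T_i}$. Moreover $\sum_iw_i'\theta(h_i)=\sum_jw_j\theta(f_j)=p$. So $(T_i,h_i,w_i')$ is a frame, and clearly $w_i'w_i'^*\le\sum_jr_{ji}$. Finally,
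$$w_i'=\Big(\theta(h_i)+\sum_k\Big[\sum_jv_{jk}\theta(f_j)\Big]\theta(Q_{ki})\Big)p_{T_i},$$
and $ep=0$. Hence $\|ew_i'\|<m\epsilon$. ∎

**Theorem 2.3.** *A system which satisfies* (D) *is diagonalized by a MASA.*

*Proof.* Let $\rho_1,\rho_2,\dots$ be real 1-Lipschitz functions separating the points of $X$. At stage $n$ we will have:

- a frame $(S_j,f_j,w_j)$ with $\operatorname{diam}S_j\le2^{-n}$, and points $x_j\in S_j$;
- mutually orthogonal open projections $q_j\ge w_jw_j^*$;
- self-adjoint elements $y_{n,l}$, $l\ge1$, and positive contractions $g_1,\dots,g_n$ in $A$, all commuting with one another, such that
$$y_{n,l}q_j=\rho_l(x_j)q_j,\qquad g_kq_j=q_j,\qquad\|eg_k\|<2^{-k}.\tag4$$

At stage 0 use the frame $(X,1,p)$, the open projection 1, and scalars $y_{0,l}$.

Given stage $n$, apply 2.2 with $\eta=2^{-n-1}$ and choose $x_i'\in T_i$. For the pairs with $S_j\cap T_i\ne\emptyset$, Lemma 1.2 gives orthogonal positive contractions $g_{ji}$ and open projections $q_{ji}$ with $r_{ji}\le q_{ji}\le g_{ji}\le q_j$. Summing over these pairs, put
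$$y_{n+1,l}=y_{n,l}+\sum_{j,i}\big(\rho_l(x_i')-\rho_l(x_j)\big)g_{ji}.$$
By (4) the $g_{ji}$ commute with all $y_{n,l}$ and $g_k$. Hence the $y_{n+1,l}$ and $g_1,\dots,g_n$ commute. Since the $g_{ji}$ are orthogonal,
$$\|y_{n+1,l}-y_{n,l}\|\le2^{-n}+2^{-n-1}.$$

The open projections $o_i=\sum_jq_{ji}$ are orthogonal and satisfy
$$o_i\ge w_i'w_i'^*,\qquad y_{n+1,l}\,o_i=\rho_l(x_i')o_i,\qquad g_ko_i=o_i\quad(k\le n).$$
By 1.2 there are $g_i'\in A$ and open $q_i'$ with $w_i'w_i'^*\le q_i'\le g_i'\le o_i$ and $\sum\|eg_i'\|<2^{-n-1}$. Put $g_{n+1}=\sum g_i'$. It commutes with the $y_{n+1,l}$ and with $g_1,\dots,g_n$, because these act as scalars on each $o_i$. With the new frame and the projections $q_i'$, this completes stage $n+1$.

Let $y_l=\lim_ny_{n,l}$. The elements $y_l$ and $g_k$ all commute. Let $B$ be a MASA containing them. The projection $r=\bigwedge_kE_{\{1\}}(g_k)$ is in $B^{**}$. We have $r\ge p$, since $p\le\sum q_j$ at each stage. Also $\|er\|\le\|eg_k\|$ for all $k$, so $er=0$. Thus $p=r\in B^{**}$.

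At stage $n$,
$$y_{n,l}\,p-\theta(\rho_l)=\sum_jw_j\,\theta\big(f_j(\rho_l(x_j)-\rho_l)\big).$$
The square of the norm of this element is $\|\sum_jf_j^2(\rho_l(x_j)-\rho_l)^2\|\le4^{-n}$. Therefore $\theta(\rho_l)=y_lp\in B^{**}$. Hence $B^{**}$ contains $\theta(C(X))$, and with it every $p_S$. ∎

**Remark.** If $X$ is totally disconnected, (D) holds with $N=X$. Thus 2.3 contains the unital case of 0.1, to which the general case is reduced in [10].

## 3. Type I Closed Faces and Atomic Closed Faces.

In this section and the next, the system is assumed to be atomic.

**Proposition 3.1.** *If $\sigma$ is a factor representation which is not of type I, then $\sigma(p)=0$.*

*Proof.* Let $z_\sigma$ be the central support of $\sigma$ and $M=z_\sigma A^{**}$. Then $z_\sigma p_x=0$ for all $x$. Call an open projection $q$ *large* if $\|z_\sigma pq\|>\frac12$.

*Claim.* If $q$ is large and $\epsilon>0$, there are a closed $r$ and a large $q'$ such that $q'\le r\le q$ and $\|p_xr\|\le2\epsilon$ for all $x$.

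Choose a state $\omega$ supported by $z_\sigma q$ with $\omega(p)>\frac14$. Since $\omega(p_x)=0$, each $x$ has a closed neighborhood $S$ with $\omega(p_S)<\epsilon^2$. There is then a positive contraction $b\ge p_S$ in $A$ with $\omega(b^2)<\epsilon^2$. By compactness we get $b_1,\dots,b_n$ such that $\omega(b_i^2)<\epsilon^2$ and each $p_x$ lies under some $b_i$.

The factor $qMq$ has no minimal projections, so as a $C^*$-algebra it is prime and antiliminal. Its pure states are therefore weak$^*$ dense in its state space [11, 11.2.4]. Choose a pure state $\psi$ of $qMq$ which satisfies the same strict inequalities as $\omega$ on the compressions of $p$ and the $b_i^2$. By excision [6, 2.2] there is a positive $h\in qMq$ of norm one with $\|h(y-\psi(y))h\|$ as small as we wish for these finitely many compressions $y$. Then $m=E_{[1/2,1]}(h)$ is a projection under $z_\sigma q$ with $\|pm\|>\frac12$ and $\|b_im\|<\epsilon$.

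Let $R=\{a\in A:qa=a\}$, whose weak$^*$ closure is $qA^{**}$, and let
$$C=\{a\in R:\|a\|\le1,\ \|b_ia\|\le\epsilon\text{ for all }i\}.$$
Apply Goldstine's theorem to the subspace $\{(a,b_1a/\epsilon,\dots,b_na/\epsilon):a\in R\}$ of $A^{n+1}$. It shows that $m$ is in the weak$^*$ closure of $C$. By convexity $m$ is in the strong$^*$ closure.

Let $k(\lambda)=(2\lambda-1)_+$. Along a net in $C$ we have $k(aa^*)\to m$ strongly, so $\|z_\sigma p\,k(aa^*)\|>\frac12$ for some $a\in C$. Put $q'=E_{(1/2,1]}(aa^*)$ and $r=E_{[1/2,1]}(aa^*)$. Then $q'$ is large and $q'\le r\le q$. Since $r\le2aa^*$, we have $\|b_ir\|\le\sqrt2\,\epsilon$. This proves the claim.

If $\sigma(p)\ne0$, then 1 is large. The claim gives decreasing closed projections $r_n$ with $\|pr_n\|>\frac12$ and $\sup_x\|p_xr_n\|\to0$. Their infimum $r$ satisfies $\|pr\|\ge\frac12$ by 1.1. But $p_xr=0$ for all $x$, so $zpr=0$ and hence $pr=0$, a contradiction. ∎

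The next result answers [10, Question 5.7]. Its proof does not use the unit.

**Proposition 3.2.** *If $r$ is a closed atomic projection, then $rA^*r$ is norm separable. In particular, $r$ is the supremum of an increasing sequence of finite rank projections.*

*Proof.* The space $rA^*r$ is the annihilator of $L+L^*$, where $L=\{a\in A:ar=0\}$. So it is the dual of a separable Banach space. It is contained in $zA^*$, which is an $\ell^1$-sum of spaces of trace class operators on separable Hilbert spaces. Each separable subspace of $zA^*$ lies in a countable sub-sum, and such a sub-sum is a separable dual space. Hence $rA^*r$ has the Radon–Nikodym property. By Stegall's theorem [21], if the dual of a separable space has that property, then the dual is separable. ∎

**Lemma 3.3.** *Suppose $x$ is not a GCR point. Let $\Pi$ be a finite set of irreducible representations which do not vanish on $p_x$. Let $F\subset D$ and $G\subset A$ be finite, and let $\epsilon>0$. There is an open projection $o$ such that $\pi(o)$ has infinite rank for each $\pi\in\Pi$ and*
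$$\|(b-\hat b(x))o\|\le\epsilon\quad(b\in F),\qquad\|pgo\|\le\epsilon\quad(g\in G).$$

*Proof.* Let $t=1-e$ and put
$$d=\sum_{b\in F}(b-\hat b(x))^*(b-\hat b(x)),\qquad d_n=d+\sum_{g\in G}g^*t^{2n}g .$$
For any $n$, the projection $o=E_{[0,\epsilon^2)}(d_n)$ satisfies the two inequalities.

Fix $\pi\in\Pi$. Let $\sigma$ be the direct sum of the GNS representations of all non-type I factor states which vanish on $\ker\pi$. Every factor representation of $\ker\sigma/\ker\pi$ is of type I, so this algebra is GCR by Glimm's theorem [14]. If it were non-zero, $\pi(A)$ would contain the compact operators. Hence $\ker\sigma=\ker\pi$.

Since $dp_x=0$, $\pi(d)$ is not invertible, and so neither is $\sigma(d)$. By 3.1, $\sigma(p)=0$, so $\sigma(d_n)\to\sigma(d)$ strongly. Thus for all large $n$ the element $(\epsilon^2-d_n)_+$ is outside $\ker\sigma$. Its image under $\pi$ is then non-zero, hence not compact, and $\pi(o)$ has infinite rank. ∎

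## 4. Displaceable Sets.

We always take $F$ to be self-adjoint.

**Lemma 4.1.** *For $1\le n\le M$ let $a_n$ be $(F,G_n,\epsilon)$-good on $S_n$, where*
$$G_n=\{2^ng:g\in G\}\cup\{2^na_k^*b:k<n,\ b\in F\}.\tag5$$
*Let $Y$ be closed. Let $h_n\in C(X)$ satisfy $0\le h_n\le1$, $h_n=0$ on $Y\setminus S_n$, and $\sum h_n^2=1$ on $Y$. Then any $a\in A$ with $ap_Y=\sum a_n\theta(h_n)p_Y$ is $(F,G,3\epsilon)$-good on $Y$.*

*Proof.* Expand $p_Y(a^*ba-b)p_Y$. The diagonal terms sum to
$$\sum_n\theta(h_n)p_Y\,[p_{S_n}(a_n^*ba_n-b)p_{S_n}]\,p_Y\theta(h_n).$$
This has norm less than $\epsilon$, because the row $(\theta(h_n)p_Y)_n$ is a contraction. The other terms contribute at most $2\sum_n(n-1)2^{-n}\epsilon\le2\epsilon$. Also $\|pgap_Y\|\le\sum_1^M2^{-n}\epsilon<\epsilon$. ∎

Suitable $h_n$ and $a$ exist whenever the interiors of the $S_n$ cover $Y$. In particular, a finite union of displaceable sets is displaceable.

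**Lemma 4.2.** *If $x$ is not a GCR point, then $\{x\}$ is displaceable.*

*Proof.* Fix $F,G$ and $\delta>0$. By 3.2 there are finite rank projections $r_n\uparrow p_x$. We choose contractions $a_n$ recursively.

Apply 3.3 to the finitely many classes of irreducible representations which do not vanish on $r_n$, with the data $F$, $G\cup\{a_k^*:k<n\}$, and $2^{-n}\delta$. Let $o$ be the resulting open projection. Kadison's transitivity theorem [11, 2.8.3] gives a unitary $u\in A$ with $ur_nu^*\le o$. Choose $c\in A$ with $ur_nu^*\le c\le o$, and let $a_n=cu$. Then $oa_n=a_n$ and $r_n\le a_n^*a_n\le1$.

On the compact set of states supported by $p_x$, the continuous functions $\varphi\mapsto\varphi(a_n^*a_n)$ converge boundedly and pointwise to 1. Hence they converge weakly, and some finite convex combination $\sum\lambda_na_n^*a_n$ exceeds $1-\delta$ on that set. For $a=\sum\lambda_n^{1/2}a_n$, estimating cross terms as in 4.1, we get
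$$\|p_x(a^*a-1)p_x\|\le3\delta,\qquad\|(b-\hat b(x))a\|\le\delta\quad(b\in F),\qquad\|pga\|\le\delta\quad(g\in G).$$
Since $bp_x=\hat b(x)p_x$, the element $a$ is $(F,G,\epsilon)$-good on $\{x\}$ when $\delta$ is small. ∎

A space has *property C* if for every sequence of open covers $\mathcal U_n$ there are families $\mathcal V_n$ of pairwise disjoint open sets such that $\mathcal V_n$ refines $\mathcal U_n$ and $\bigcup_n\mathcal V_n$ is a cover [2]. The property passes to closed subspaces. Every separable metrizable space which is a countable union of finite dimensional subspaces has it. The Hilbert cube does not.

Two projections are *disjoint* if their central covers are orthogonal.

**Lemma 4.3.** *Let $K$ be a closed set which has property C and contains no GCR points. Suppose $Z_2,Z_3,\dots$ are displaceable closed sets such that the $p_x$, $x\in K\setminus\bigcup Z_n$, are mutually disjoint. Then $K$ is displaceable.*

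*Proof.* We first find, for given $F,G,\epsilon$, a single element which is $(F,G,3\epsilon)$-good on each singleton in $K$.

Using 4.2 and compactness, choose recursively finite open covers $\mathcal U_n$ of $K$ and elements $a_{n,U}$, $U\in\mathcal U_n$. We require $a_{n,U}$ to be $(F,G_n,\epsilon)$-good on $\overline U$, where $G_n$ is formed as in (5) from all the elements chosen at earlier stages.

Property C and compactness give finite disjoint families $\mathcal V_1,\dots,\mathcal V_M$ which refine $\mathcal U_1,\dots,\mathcal U_M$ and together cover $K$. For $V\in\mathcal V_n$ put $a_{n,V}=a_{n,U}$ for some $U\in\mathcal U_n$ containing $V$. Choose $h_{n,V}\in C(X)$, with values in $[0,1]$ and vanishing on $K\setminus V$, whose squares sum to 1 on $K$. Choose $a\in A$ with $ap=\sum a_{n,V}\theta(h_{n,V})$. A point $x\in K$ lies in at most one member of each $\mathcal V_n$. So 4.1 applies with $Y=\{x\}$, taking $a_n=0$, $h_n=0$, $S_n=\emptyset$ for unused indices.

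Now let $S\subset K$ be a closed set over which the $p_x$ are mutually disjoint. In each irreducible representation, $p_S$ has the same image as 0 or as one $p_x$, $x\in S$. Norms in $\mathcal B$ can be computed in irreducible representations, so $a$ is $(F,G,4\epsilon)$-good on $S$.

Given new data $F,G,\epsilon$, we can therefore choose $a_1$ which is $(F,G_1,\epsilon)$-good on every such $S$. Next choose $a_n$, $n\ge2$, successively, so that $a_n$ is $(F,G_n,\epsilon)$-good on a closed neighborhood $S_n$ of $Z_n$. Here $G_n$ is given by (5). The element $a_1$ is good on the closed set $K\setminus\bigcup_{n\ge2}\operatorname{int}S_n$, and hence on a closed neighborhood $S_1$ of it. The interiors of $S_1,\dots,S_M$ cover $K$ for some $M$, and 4.1 finishes the proof. ∎

**Theorem 4.4.** *Let $Y$ be a closed set which has property C and contains no GCR points. Assume that for distinct $x,y\in Y$ the projections $p_x,p_y$ are either disjoint or both minimal. Then $Y$ is displaceable.*

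*Proof.* Suppose a closed set $K\subset Y$ is not displaceable. Let $u$ run through a countable dense set of unitaries of $A$. Let $(S,T)$ run through the disjoint pairs of closures of sets from a countable base of $X$. Put
$$\Gamma=\{(x,y)\in(K\cap S)\times(K\cap T):\|p_yup_x\|\ge\tfrac34\}.$$
By 1.1, $\Gamma$ is compact. If $(x,y)\in\Gamma$, then $p_x$ and $p_y$ are not disjoint, so they are minimal and $\varphi_x,\varphi_y$ are equivalent. For minimal $p_x$ we have $\sum_y\|p_yup_x\|^2\le1$, so $x$ determines $y$. Similarly $y$ determines $x$. Thus $\Gamma$ is the graph of a continuous injection of a compact set $Z$ into $K\setminus Z$.

By Kadison's theorem, the countably many sets $Z$ contain every $x\in K$ such that $p_x$ is not disjoint from some $p_y$, $y\in K\setminus\{x\}$. By 4.3, one of the sets $Z$ is not displaceable.

Assume now that $Y$ is not displaceable. Iterating, we obtain non-displaceable closed sets $Y=K_0\supset K_1\supset\cdots$ and continuous injections
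$$\gamma_n:K_n\to K_{n-1}\setminus K_n$$
such that $\varphi_{\gamma_n(x)}$ is equivalent to $\varphi_x$. For $s\in\{0,1\}^n$ let $\gamma_s=\gamma_1^{s_1}\circ\dots\circ\gamma_n^{s_n}:K_n\to Y$, where an exponent 0 means inclusion. Finite unions of displaceable sets are displaceable. So at the $n$th step we may shrink $K_n$ to make every $\gamma_s(K_n)$ have diameter less than $1/n$.

The sets $\gamma_{s0}(K_{n+1})$ and $\gamma_{s1}(K_{n+1})$ are disjoint, non-empty, closed subsets of $\gamma_s(K_n)$. Hence there is a continuous injection $\iota:\{0,1\}^{\mathbb N}\to Y$ with $\iota(s)\in\gamma_{s|n}(K_n)$ for all $n$. If $s$ and $s'$ agree after the $n$th place, then $\gamma_{s|n}^{-1}\iota(s)=\gamma_{s'|n}^{-1}\iota(s')$. So $\varphi_{\iota(s)}$ and $\varphi_{\iota(s')}$ are equivalent.

The map $x\mapsto\varphi_x$ is continuous where it is defined. Indeed, any cluster point of $\varphi_y$ as $y\to x$ is supported by $p_S$ for every closed neighborhood $S$ of $x$, and hence by $p_x$. Let $\pi_s$ be the GNS representation of $\varphi_{\iota(s)}$, let $\mu$ be coin-tossing measure, and form
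$$\pi=\int^\oplus\pi_s\,d\mu(s).$$

We check that $\pi$ is a factor representation. Let $c$ be a central projection of $\pi(A)''$, and choose a bounded sequence $(a_n)$ with $\pi(a_n)\to c$ strongly. After passing to a subsequence, $\pi_s(a_n)\to c_s$ strongly for almost all $s$. By irreducibility $c_s\in\{0,1\}$ almost everywhere. The Borel set of those $s$ for which $\pi_s(a_n)\to1$ strongly is invariant under changes of finitely many coordinates. By the zero-one law, $c$ is 0 or 1.

The state $\varphi=\int\varphi_{\iota(s)}\,d\mu(s)$ is a vector state of $\pi$. By monotone convergence this integral formula also holds on closed projections. So $\varphi(p)=1$, and $\varphi(p_x)=0$ for all $x$. By 3.1, $\pi$ is of type I, hence a multiple of an irreducible representation. But then $\varphi(p)=\varphi(zp)=\sum\varphi(p_x)=0$, a contradiction. ∎

For a tracial state $\tau$ and $a\ge0$ let $d_\tau(a)=\lim\tau(a^{1/n})$. A simple unital $C^*$-algebra has *strict comparison* if the following holds. Whenever $a,b\ge0$, $b\ne0$, and $d_\tau(a)<d_\tau(b)$ for all tracial states $\tau$, the element $a$ is a norm limit of elements $y^*by$. We allow the case in which there are no tracial states.

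**Proposition 4.5.** *If $A$ is simple and infinite dimensional and has strict comparison, then $X$ is displaceable.*

*Proof.* There are no GCR points. Extreme tracial states generate type II$_1$ factors, so they vanish on $p$ by 3.1. The function $\tau\mapsto\tau(p)$ is affine and upper semicontinuous, so it vanishes identically by Bauer's maximum principle. With $t=1-e$, Dini's theorem shows that $\tau(t^n)\to0$ uniformly in $\tau$.

Let $o\ne0$ be open and let $\delta>0$. Choose $c\in A$ with $0\le c\le o$ and $c\ne0$. By simplicity, $\tau(c)$ is bounded away from 0. For large $n$, the element $d=(2t^n-1)_+$ satisfies
$$d_\tau(d)\le2\tau(t^n)<\tau(c)\le d_\tau(c)$$
for all $\tau$. Choose $y$ with $\|y^*cy-d\|<\delta$, and let $a=c^{1/2}y$. Since $dp=p$,
$$oa=a,\qquad\|pa^*ap-p\|<\delta.\tag6$$

Given $F,G,\epsilon$, choose closed sets $S_1,\dots,S_M$ whose interiors cover $X$, and points $x_n\in S_n$, such that $|\hat b-\hat b(x_n)|<\epsilon/2$ on $S_n$ for $b\in F$. Choose $a_1,\dots,a_M$ successively as follows. Apply 3.3 at $x_n$, with data $F,G_n,\delta$, to get $o\ne0$. Then take $a_n$ as in (6). For $\delta$ small, $a_n$ is $(F,G_n,\epsilon)$-good on $S_n$. Now apply 4.1. ∎

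## 5. The Main Theorems.

We no longer assume that $A$ is unital or that $X$ is compact.

**Theorem 5.1.** *Consider an atomic system over a space $X$ with property C. Suppose that $N\subset X$ contains all GCR points and that $\dim N\le0$. Suppose also that for distinct $x,y\notin N$ the projections $p_x,p_y$ are either disjoint or both minimal. Then the system is diagonalized by a MASA.*

*Proof.* Adjoin a new identity to $A$ and a point $\infty$ to $X$. Let $p_\infty$ support the character of $\widetilde A$ which vanishes on $A$, and put $p_{S\cup\{\infty\}}=p_S+p_\infty$. As in the proof of [10, 2.3], this is a system over $X\cup\{\infty\}$, and it is atomic. No point of $X\setminus N$ becomes a GCR point: if $\pi(\widetilde A)$ contains the compact operators, so does its non-zero ideal $\pi(A)$.

The set $N\cup\{\infty\}$ is zero-dimensional [17, Chapter II]. A closed set which misses it is a compact subset of $X\setminus N$, and so it is displaceable by 4.4. Thus 2.3 gives a diagonalizing MASA $B_1$ of $\widetilde A$. Since $p_\infty\in B_1^{**}$, it follows from [10, 1.3 and 2.1] that the MASA $B=B_1\cap A$ contains an approximate identity of $A$ and that $B^{**}=B_1^{**}\cap A^{**}$. ∎

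**Corollary 5.2.** *Consider a pure system over a space $X$ with property C. If the set of GCR points is totally disconnected, the system is diagonalized by a MASA $B$. In particular, each $\varphi_x|_B$ is pure and has a unique state extension to $A$.*

*Proof.* It suffices to show that the set $N$ of GCR points is $\sigma$-compact. For then $\dim N\le0$ by the countable sum theorem [17], and 5.1 applies.

Let $a=(c-\frac12)_+$, where $c$ runs through a countable dense subset of $A_+$. Let $J_a$ be the closed ideal generated by the commutators of $aAa$. An irreducible representation $\pi$ annihilates $J_a$ if and only if $\pi(a)$ has rank at most one. Hence each set
$$\{x:\varphi_x(J_a)=0,\ \varphi_x(a)\ge1/4\}$$
lies in $N$. These sets are closed, since $x\mapsto\varphi_x$ is continuous. They cover $N$: for $x\in N$, take $c$ within $1/4$ of a positive element which $\pi_{\varphi_x}$ maps to the projection on the cyclic vector. ∎

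**Theorem 5.3.** *If $A$ is simple and unital and has strict comparison, then every atomic system is diagonalized by a MASA.*

*Proof.* The space $X$ is compact. Otherwise there would be non-empty closed sets $S_n\downarrow\emptyset$, and the non-zero closed projections $p_{S_n}$ would decrease to 0, contrary to 1.1. If $A$ is finite dimensional, then $X$ is finite and (D) holds with $N=X$. Otherwise (D) holds with $N=\emptyset$, by 4.5. Apply 2.3. ∎

This covers the UHF algebras, the Cuntz algebras, and all simple, unital, exact, $\mathcal Z$-stable algebras [20].

**Corollary 5.4.** *Let $A$ be simple and unital, and let $K$ be a closed face of its state space which is a Bauer simplex. Assume that the extreme boundary of $K$ has property C, or that $A$ has strict comparison. Then there is a MASA $B$ such that every state in $K$ is the only state extension of its restriction to $B$.*

*Proof.* The extreme boundary $X$ of $K$ is compact. Its elements are mutually inequivalent, since two distinct equivalent pure states generate a face which is a ball. By [10, 6.1] the support projections of these states form a pure system over $X$, with $p$ the support projection of $K$. Either $X$ is finite or there are no GCR points. So 5.2 or 5.3 gives a diagonalizing MASA $B$.

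Suppose a state $\psi$ agrees with $\varphi\in K$ on $B$. Then $\psi(p_S)=\varphi(p_S)$ for all closed $S$, and in particular $\psi\in K$. The representing measures of $\varphi$ and $\psi$ on $X$ give $S$ the masses $\varphi(p_S)$ and $\psi(p_S)$. Hence the measures coincide, and $\psi=\varphi$. ∎

We now show that the hypothesis on GCR points is sharp. The obstruction is the familiar one that a normal Fredholm operator has index zero.

**Theorem 5.5.** *Let $X$ be compact, and let $N$ be a closed subset which is not totally disconnected. There are a separable unital $C^*$-algebra $A$ and a pure system over $X$ with these properties:*

(i) *The $\varphi_x$ are mutually inequivalent, and $N$ is the set of GCR points.*

(ii) *There is no commutative $C^*$-subalgebra $B$ such that every $\varphi_x$ is the only state extension of $\varphi_x|_B$.*

*Proof.* Choose a compact connected set $C\subset N$ containing distinct points $x_0,x_1$. Attach to $N$ an arc $J$ which meets $N$ only in its endpoints $x_0,x_1$. Embed $N\cup J$ in the cube $Q=[-1,1]^{\mathbb N}$.

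Let $P$ be the universal unital $C^*$-algebra generated by a sequence of self-adjoint contractions, and let $c\mapsto\tilde c$ be the natural map of $P$ onto $C(Q)$. Let $M$ be the CAR algebra and $\omega$ a pure state of $M$. Choose a positive contraction $t\in M$ whose powers decrease to the support of $\omega$. Put
$$A=\{(c,g)\in P\oplus C(X,M):g(x)=\tilde c(x)1\text{ for }x\in N\},\qquad\varphi_x(c,g)=\omega(g(x)).$$
By Tietze's theorem, $A$ maps onto $P$ and onto
$$A_1=\{g\in C(X,M):g\text{ is scalar on }N\}.$$
The algebra $C(X)$ is central in $A_1$, with fiber $\mathbb C$ over $N$ and fiber $M$ elsewhere. So the $\varphi_x$ are pure and satisfy (i).

For a non-empty closed set $S$, consider the states which factor through $A_1$ and vanish on the positive element
$$x\mapsto\operatorname{dist}(x,S)1+\operatorname{dist}(x,N)(1-t).$$
They form a closed face whose pure states are exactly the $\varphi_x$, $x\in S$. The support projections of these faces form a pure system.

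Suppose $B$ violates (ii). We may assume $1\in B$. Each $y\in Q$ gives a character $(c,g)\mapsto\tilde c(y)$ of $A$. These characters are distinct, and for $y\in N$ the character is $\varphi_y$. By uniqueness of extensions, the image of $B$ in $C(Q)$ separates each point of $C$ from every other point of $Q$.

Choose a continuous real function $f$ on $C$ with $f(x_0)=0$ and $f(x_1)=1$. Let $v=\exp(2\pi if)$ on $C$ and $v=1$ on $J$. By the Stone–Weierstrass theorem, $v=\tilde c|_{C\cup J}$ for some $(c,g)\in B$. The element $c$ is normal.

Let $\Omega=\{y\in Q:\tilde c(y)\ne0\}$, and let $\gamma=(\gamma_n):\mathbb T\to\Omega$ be a loop. Send the $n$th generator of $P$ to the Toeplitz operator with symbol $\gamma_n$. Then $c$ goes to a normal Fredholm operator with symbol $\tilde c\circ\gamma$. So $\tilde c\circ\gamma$ has winding number zero.

Since $\Omega$ is locally path connected, $\tilde c$ has a continuous logarithm $L$ on $\Omega$. Now $L$ is constant on $J$, and $L-2\pi if$ is constant on $C$. Thus $L(x_1)-L(x_0)$ equals both 0 and $2\pi i$, a contradiction. ∎

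## 6. Concluding Remarks.

1. Taking $N=X$ in 5.5 gives a converse to Brown's theorem. The totally disconnected spaces are the only compact spaces for which 0.1 holds for every $A$.

2. A closed projection which satisfies Brown's condition (CEB) gives a system whose $p_x$ are disjoint and of finite rank [10, 4.1, 6.1]. Brown notes in [10, §7] that total disconnectedness is then the only hypothesis of 0.1 which may fail. Theorems 5.1 and 5.3 apply to these systems. Also, every compact metrizable space occurs in 5.4. Indeed, by Kirchberg [18], the state space of each separable unital nuclear $C^*$-algebra is isomorphic to a closed face of the state space of the CAR algebra.

3. Several of the devices used above have precedents. The formula for $w_{ji}$ in 2.2 is a Naimark dilation of a partition of unity. The Cantor set in 4.4 is built in the manner of the Glimm–Effros dichotomy [13]. The use of a dimension hypothesis to patch local sections, as in 4.3, goes back to Dixmier and Douady [12] and appears in Blanchard and Kirchberg [8]. For property C in selection theory see [15].

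4. The statement one would most like is 5.2 for arbitrary $X$. We have proved it when $X$ has property C, and when $A$ is simple and unital with strict comparison. We have neither a proof nor a counterexample in general. For instance, we cannot settle the case where $X$ is the Hilbert cube and $A$ is simple without strict comparison. Property C enters the argument only in the first part of the proof of 4.3.
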